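\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\uno}{\mathbf 1}

\begin{document}

\title[A gradient inequality in the Engel group]{A short proof of Lipschitz
regularity for sets with constant horizontal normal in the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellettini and Le Donne proved that a set with constant horizontal normal in
the Engel group agrees almost everywhere with a Euclidean Lipschitz domain,
and in fact with an entire Lipschitz upper-graph.

We give a short, self-contained proof of both statements. In exponential
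coordinates of the second kind, every mollification $f$ of the characteristic
function satisfies $|\nabla f|\leq w\cdot\nabla f$, where $w$ is a constant
vector of length $\sqrt3$. This inequality is proved by calculus, and it
yields the graph directly, with the optimal uniform Lipschitz constant
$\sqrt2$.

The same argument applies to filiform groups of the first kind.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{\textbf{Introduction}}

Blowing up a set of finite perimeter in a Carnot group produces sets whose
horizontal normal is constant. In Euclidean space such sets are half-spaces.
In groups of step $3$ they can be more complicated, and the first place where
this happens is the Engel group. There, by a theorem of Bellettini and Le
Donne \cite{BL13}, they are still Lipschitz domains in the Euclidean sense.
The purpose of this paper is to derive that theorem from one elementary
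inequality for smooth functions.

\subsection{Setting, terminology, and earlier work}
Let $\G$ be a Carnot group with a Haar measure, and fix any scalar product
$\langle\cdot,\cdot\rangle$ on the first stratum $V_1$ of its Lie algebra.
Two measurable sets are \emph{equivalent} if they differ by a null set. For a
left-invariant vector field $Z$ and a measurable set $E$, the distribution
$Z\uno_E$ is $\phi\mapsto-\int_E Z\phi$.

\begin{definition}[Constant horizontal normal]
A measurable set $E\subset\G$ has \emph{constant horizontal normal}
$X\in V_1\setminus\{0\}$ if $X\uno_E\geq0$ and $Y\uno_E=0$ for every
$Y\in V_1$ orthogonal to $X$.
\end{definition}

Franchi, Serapioni, and Serra Cassano \cite{FSSC} showed that in step $2$ the
nontrivial sets of this kind are equivalent to half-spaces, and that this
fails in the Engel group. Their rigidity theorem was extended to other groups
in \cite{Mar,LM}. Ambrosio, Kleiner, and Le Donne \cite{AKL} showed how the
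adjoint action produces new monotone directions, and \cite{BL13} builds on
this. In an arbitrary Carnot group, constant-normal sets have an intrinsic
cone property, but their Euclidean perimeter need not be locally finite
\cite{BL21}. For the rectifiability of finite-perimeter sets we refer to
\cite{DLMV} and to the recent preprint \cite{Ver}. We know of no proof of the
Euclidean regularity in the Engel group other than the one in \cite{BL13}.

\subsection{Overview of the results and of the proof}
Until Section \ref{sec:filiform}, $\G$ is the Engel group. It is the simply
connected Lie group whose Lie algebra has a basis $X_1,\dots,X_4$ in which the
only nontrivial brackets are
\begin{equation}\label{brackets}
[X_1,X_2]=X_3,\qquad [X_1,X_3]=X_4 .
\end{equation}
Here $V_1=\R X_1\oplus\R X_2$. As in \cite{BL13}, the exponential coordinates
of the second kind are
\[
\Psi(x)=\exp(x_4X_4)\exp(x_3X_3)\exp(x_2X_2)\exp(x_1X_1),\qquad x\in\R^4 .
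\]
A \emph{Lipschitz domain} is an open set that, in smooth coordinates, is the
upper-graph of a Euclidean Lipschitz function near each boundary point.

\begin{theorem}[{\cite[Theorem 1.4]{BL13}}]\label{thm:local}
Every subset of the Engel group with constant horizontal normal is equivalent
to a Lipschitz domain.
\end{theorem}

We prove the stronger, global statement directly. Put $\sigma_c=1$ if
$c\geq0$ and $\sigma_c=-1$ if $c<0$. To a normal $X$ we associate
\begin{equation}\label{abw}
a=\langle X,X_1\rangle,\qquad b=\langle X,X_2\rangle,\qquad
w=(\sigma_a,\sigma_b,0,\sigma_b)\in\R^4 .
\end{equation}

\begin{theorem}\label{thm:global}
Let $X\in V_1\setminus\{0\}$, and let $w_1,\dots,w_4$ be an orthonormal basis
of $\R^4$ with $w_4=w/\sqrt3$. Suppose that $E\subset\G$ has constant
horizontal normal $X$, and that neither $E$ nor its complement is null. Then
there is a $\sqrt2$-Lipschitz function $h:\R^3\to\R$ such that $E$ is
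equivalent to
\[
\{\Psi(z_1w_1+z_2w_2+z_3w_3+\tau w_4)\;:\;z\in\R^3,\ \tau>h(z)\}.
\]
\end{theorem}

This is \cite[Theorem 1.5]{BL13} with an explicit direction and an explicit
constant. The two trivial sets, tacitly left out there, correspond to
$h\equiv\pm\infty$. Example \ref{ex:sharp} shows that $\sqrt2$ cannot be
lowered.

The idea is the following. In coordinates,
$X_2=\partial_2+x_1\partial_3+\frac{x_1^2}{2}\partial_4$. If $f$ is a
mollification of $\uno_E$, then $X_2f$ has a sign, and it keeps that sign when
the coefficient $x_1$ is frozen at an arbitrary value $t$. We thus have a
quadratic polynomial in $t$ that does not change sign, and its discriminant
gives
\[
|\nabla f|\leq w\cdot\nabla f .
\]
Hence all the mollifications are nondecreasing along one Euclidean cone, and
the set where they tend to $1$ is bounded by the required graph.

For comparison, the proof in \cite{BL13} has five steps:
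\begin{enumerate}
\item the normal is reduced to $X_1$ or $X_2$ by an automorphism;
\item the two cases are treated with \cite[Propositions 4.4 and 4.7]{AKL},
on half-spaces and on the adjoint action;
\item the set of density points for a right-invariant distance is shown to be
monotone on every flow line, and open;
\item a cone criterion, applied in charts to left translates of a cone, gives
the local statement;
\item a further argument, through an auxiliary function with values in
$[-\infty,+\infty]$, gives the global statement.
\end{enumerate}
Here Lemma \ref{lem:freeze} takes the place of the first two steps. It still
distinguishes two cases, but each takes a few lines, and all normals are
treated in the same coordinates. A pointwise limit and an infimum take the
place of the last three steps. We use no differentiation theorem for measures
and no result on sets of finite perimeter.

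Several ingredients come from earlier work. The coordinates, the curve of
monotone directions $(1,t,t^2/2)$, and the use of a Vandermonde determinant are
in \cite{BL13}. So are, for the normal $X_2$, the constant cone and the
discriminant condition, which appears in \cite[Section 3.3]{BL13} as a
differential inequality obtained after the regularity theorem. We reverse that
order. Group convolution is classical \cite{FS} and was applied to
constant-normal sets in \cite{FSSC,Mar}. Comparison along broken horizontal
lines, used below when $b=0$, is the idea behind the semigroups of \cite{BL21}.

\section{\textbf{Freezing a monotone direction}}

\subsection{A model of the Engel group}\label{sec:model}
Write $x=(s,y)$, with $s=x_1$ and $y=(x_2,x_3,x_4)$, and let $N$ be the shift
$N(x_2,x_3,x_4)=(0,x_2,x_3)$. For the group law
\[
(s,y)(s',y')=(s+s',\,y+e^{sN}y'),
\]
the left-invariant extensions of $\partial_1,\dots,\partial_4$ from the origin
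are
\begin{equation}\label{fields}
X_1=\partial_s,\qquad X_2=\gamma(s)\cdot\nabla_y,\qquad
\text{where }\gamma(s)=(1,s,s^2/2),
\end{equation}
and $X_3=\partial_3+s\partial_4$, $X_4=\partial_4$. They satisfy
\eqref{brackets}, so we identify this group with $\G$. Since
$(s,y)=(0,y)(s,0)$, the map $\Psi$ becomes the identity. Left translations,
right translations, and the inversion have Jacobian $\pm1$, so they preserve
the Lebesgue measure, which we take as Haar measure. Gradients, dot products,
and norms are Euclidean.

\subsection{The gradient inequality}

\begin{lemma}\label{lem:freeze}
Let $a,b\in\R$, and let $f\in C^\infty(\G)$ satisfy
\begin{equation}\label{normal}
X_1f=a\,m,\qquad X_2f=b\,m\qquad\text{for some function }m\geq0 .
\end{equation}
Then $\sigma_b\,\gamma(t)\cdot\nabla_yf\geq0$ on all of $\G$, for every
$t\in\R$.
\end{lemma}

\begin{proof}
Suppose $b\neq0$. Fix $t$ and put $g=\gamma(t)\cdot\nabla_yf$. The field
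$Y=bX_1-aX_2$ annihilates $f$ and its coefficients do not depend on $y$, so it
annihilates $g$ as well. Its integral curves are defined for all times, by left
invariance, and satisfy $\dot s=b$. Hence each of them meets the hyperplane
$\{s=t\}$, where $\sigma_bg=\sigma_bX_2f=|b|m\geq0$. Since $g$ is constant on
these curves, $\sigma_bg\geq0$ everywhere.

Suppose $b=0$. We show that $\nabla_yf=0$, and for this we may replace $f$ by
$-f$ and assume $a\geq0$. Then $f$ is nondecreasing in $s$, and $f(t,\cdot)$ is
constant in the direction $\gamma(t)$, for each $t$. Take $y,y'\in\R^3$ and
$s<t_1<t_2<t_3$. The vectors $\gamma(t_j)$ form a basis (Vandermonde), so
$y'-y=v_1+v_2+v_3$ with $v_j\in\R\gamma(t_j)$. Therefore
\[
f(s,y)\leq f(t_1,y+v_1)\leq f(t_2,y+v_1+v_2)\leq f(t_3,y').
\]
Letting $t_3\downarrow s$ gives $f(s,y)\leq f(s,y')$. As $y$ and $y'$ are
arbitrary, $f$ does not depend on $y$.
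\end{proof}

\begin{corollary}\label{cor:gradient}
If $f\in C^\infty(\G)$ satisfies \eqref{normal} and
$w=(\sigma_a,\sigma_b,0,\sigma_b)$, then $|\nabla f|\leq w\cdot\nabla f$.
\end{corollary}

\begin{proof}
At a given point let $(\xi_2,\xi_3,\xi_4)=\sigma_b\nabla_yf$. By the lemma,
$\xi_2+\xi_3t+\xi_4t^2/2\geq0$ for all $t$. Thus $\xi_2,\xi_4\geq0$ and
$\xi_3^2\leq2\xi_2\xi_4$, so that $|\nabla_yf|\leq\xi_2+\xi_4$. Adding
$|\partial_1f|=\sigma_a\partial_1f$ gives the claim.
\end{proof}

\section{\textbf{Regularity of sets with constant normal}}

\subsection{From the inequality to the graph}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:global}]
Let $E$ have constant horizontal normal $X$, and let $a,b,w$ be as in
\eqref{abw}. Choose nonnegative $\rho_k\in C^\infty_c(\G)$ with integral $1$
and supports shrinking to the identity, and set
\[
f_k(p)=\int_E\rho_k(pq^{-1})\,dq=\int_\G\rho_k(q)\,\uno_E(q^{-1}p)\,dq .
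\]
These functions are smooth and take values in $[0,1]$. They converge to
$\uno_E$ in $L^1_{\rm loc}$, by continuity of translations, and hence almost
everywhere after passing to a subsequence. So $E$ is equivalent to
\[
F=\{p\in\G\;:\;f_k(p)\to1\}.
\]

Fix $k$ and $p$, and consider the test function
$\phi(q)=\rho_k(pq^{-1})\geq0$. For $Z\in V_1$ we have
$f_k(p\exp(tZ))=\int_E\phi(q\exp(-tZ))\,dq$, whence $Zf_k(p)=-\int_EZ\phi$.
Thus $Xf_k\geq0$, and $Yf_k=0$ for all $Y\in V_1$ orthogonal to $X$. In other
words, $f_k$ satisfies \eqref{normal} with $m=Xf_k/\langle X,X\rangle$.

Let $(z,\tau)\in\R^3\times\R$ be the coordinates in the basis $w_1,\dots,w_4$.
Corollary \ref{cor:gradient} says that
$|\nabla f_k|\leq\sqrt3\,\partial_\tau f_k$, that is,
$|\nabla_zf_k|\leq\sqrt2\,\partial_\tau f_k$. Hence $f_k$ is nondecreasing on
the segment from $(z,\tau)$ to $(z',\tau')$ whenever
$\tau'-\tau\geq\sqrt2\,|z'-z|$. Since $f_k\leq1$, it follows that
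\begin{equation}\label{cone}
(z,\tau)\in F,\quad \tau'\geq\tau+\sqrt2\,|z'-z|
\quad\Longrightarrow\quad(z',\tau')\in F .
\end{equation}
Define $h(z)=\inf\{\tau:(z,\tau)\in F\}\in[-\infty,+\infty]$. By \eqref{cone},
for all $z,z'$,
\[
h(z')\leq h(z)+\sqrt2\,|z'-z|,\qquad\text{and}\qquad
\{\tau>h\}\subset F\subset\{\tau\geq h\}.
\]
If $h$ is infinite somewhere, the first relation forces $h\equiv+\infty$ or
$h\equiv-\infty$. Then $F$ is $\emptyset$ or $\G$, an open set with empty
boundary. Otherwise $h$ is real-valued and $\sqrt2$-Lipschitz. Its graph is
null by Fubini's theorem, so $E$ is equivalent to the open set $\{\tau>h\}$.
\end{proof}

\subsection{Optimality of the constant}
The following example is not needed for the proof. It shows that no choice of
orthonormal basis, depending only on $X$, improves the constant in Theorem
\ref{thm:global}.

\begin{example}\label{ex:sharp}
Choose $X$ so that $a=b=1$, and for $t\in\R$ let
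\[
E_t=\{P_t>0\},\qquad P_t(x)=x_4-tx_3+\frac{t^2}{2}x_2+\frac{(x_1-t)^3}{6}.
\]
The boundary of $E_t$ is a smooth graph over $(x_1,x_2,x_3)$. Since
$X_1P_t=X_2P_t=(x_1-t)^2/2$, the divergence theorem shows that $E_t$ has
constant horizontal normal $X$. Its Euclidean inner unit normal $\nu$ has the
direction of
\[
\nabla P_t=\bigl((x_1-t)^2/2,\ t^2/2,\ -t,\ 1\bigr).
\]
So $\nu=e_4$ when $x_1=t=0$; $\nu\to e_1$ when $t=0$ and $x_1\to\infty$; and
$\nu\to e_2$ when $x_1=t\to\infty$.

Suppose that every $E_t$ is equivalent to an $L$-Lipschitz upper-graph in one
orthonormal basis, with last vector $v$. Then $E_t$ equals that upper-graph,
because each of the two sets is the interior of the essential support of its
characteristic function. Hence $v\cdot\nu\geq(1+L^2)^{-1/2}$ for all the
normals above, and in the limit for $e_1$, $e_2$, and $e_4$. This gives
$1=|v|^2\geq3/(1+L^2)$, that is, $L\geq\sqrt2$.
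\end{example}

\section{\textbf{Extension to filiform groups}}\label{sec:filiform}

The filiform group of the first kind of step $n\geq2$ has a Lie algebra with
basis $X_1,\dots,X_{n+1}$ and nontrivial brackets $[X_1,X_j]=X_{j+1}$, for
$2\leq j\leq n$. In \cite[Section 5]{BL13} its constant-normal sets are shown
to be equivalent to Lipschitz domains. Our argument gives this result in global
form.

\begin{theorem}
Let $E$ have constant horizontal normal $X$ in the filiform group of the first
kind of step $n$, and suppose that neither $E$ nor its complement is null.
Then, in exponential coordinates of the second kind and after a rotation
depending only on $X$, the set $E$ is equivalent to the upper-graph of an
$L$-Lipschitz function on $\R^n$, where $L$ depends only on $n$.
\end{theorem}

\begin{proof}
The model of Section \ref{sec:model} and formula \eqref{fields} hold with
$y\in\R^n$ and $\gamma(s)=(1,s,\dots,s^{n-1}/(n-1)!)$. Any $n$ distinct points
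of this curve form a basis of $\R^n$. So Lemma \ref{lem:freeze} holds with the
same proof, using $t_1<\dots<t_n$ when $b=0$.

Choose $C=C(n)$ such that $|\xi|\leq C\sum_{j=1}^n|\gamma(j)\cdot\xi|$ for all
$\xi\in\R^n$, and put $u=C\sum_{j=1}^n\gamma(j)$. If $f$ satisfies
\eqref{normal}, the lemma gives $|\nabla_yf|\leq\sigma_b\,u\cdot\nabla_yf$.
Hence $|\nabla f|\leq w\cdot\nabla f$ with $w=(\sigma_a,\sigma_bu)$. The proof
in Section \ref{sec:proof} now applies, with $|w|$ in place of $\sqrt3$ and
$L=\sqrt{|w|^2-1}=|u|$ in place of $\sqrt2$.
\end{proof}

\end{document}
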